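\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz-cd}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\pvd}{pvd}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\Mod}{Mod}
\newcommand{\RHom}{\mathbf{R}\mathrm{Hom}}
\newcommand{\fp}{\mathrm{fp}_{\infty}}
\newcommand{\gpr}{\mathrm{gpr}_{\infty}}
\newcommand{\Si}{\Sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\iso}{\xrightarrow{\ \sim\ }}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cd}{\mathcal{D}}
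\newcommand{\ce}{\mathcal{E}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\cx}{\mathcal{X}}
\newcommand{\cy}{\mathcal{Y}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}

\begin{document}

\title[Higgs categories via two truncations]{Higgs categories with infinite-dimensional\\ morphism spaces via two truncations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An ice quiver with potential gives rise to a relative cluster category and, inside it, to a Higgs category. When the unfrozen part is Jacobi-finite, Keller and Wu have shown that the Higgs category is Frobenius extriangulated, has a canonical cluster-tilting object and is stably equivalent to the cluster category of the unfrozen part. When the relative Ginzburg algebra has cohomology only in degree zero, they have identified the Higgs category with a category of Gorenstein projective modules and the relative cluster category with its bounded derived category.

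We give a short proof of the whole theorem, over any field. We compute the dual of an unfrozen simple module by hand and then truncate twice, once a perfect module and once its dual. The proof needs no Calabi--Yau structure, dg quotient or silting reduction, and it relies neither on Amiot's theorem nor on a recognition theorem for Frobenius categories.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The additive categorification of cluster algebras began with the cluster categories of acyclic quivers, due to Buan--Marsh--Reineke--Reiten--Todorov~\cite{BMRRT}. Amiot~\cite{Amiot} attached a cluster category to every Jacobi-finite quiver with potential, and Plamondon~\cite{Plamondon} dealt with the Jacobi-infinite case. Coefficients call for Frobenius categories, such as those of Geiss--Leclerc--Schr\"oer~\cite{GLS} and Jensen--King--Su~\cite{JKS}. Wu's Higgs categories~\cite{Wu23} provide a general source of these when the relative Jacobian algebra is finite-dimensional. Keller--Wu~\cite{KW} weakened this hypothesis to the Jacobi-finiteness of the unfrozen part, which is what the Grassmannian and positroid examples satisfy. The purpose of this article is to give a simpler proof of their main theorem.

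We first recall the statement. Let $(Q,F,W)$ be an ice quiver with potential, $\Ga$ its complete relative Ginzburg dg algebra and $e$ the sum of the idempotents at the frozen vertices. Put $A=H^0\Ga=J(Q,F,W)$ and $B=eAe$. The simple modules at the unfrozen vertices generate a thick subcategory $\pvd_e(\Ga)$ of $\per\Ga$. The idempotent completion $\cc$ of $\per\Ga/\pvd_e(\Ga)$ is the \emph{relative cluster category}. Let $\pi\colon\per\Ga\to\cc$ be the canonical functor and put
\[
T=\pi\Ga,\qquad I=\pi(e\Ga),\qquad \cm=\add T,\qquad \cp=\add I,
\]
\[
\cy=\{X\in\cc\mid \Hom_\cc(I,\Si^jX)=0=\Hom_\cc(X,\Si^jI)\text{ for all }j>0\}.
\]
The \emph{Higgs category} is defined in~\cite{KW} as
\[
\ch=\{X\in\cy\cap(\cm*\Si\cm)\cap(\Si^{-1}\cm*\cm)\mid \dim_k\Hom_\cc(T,\Si X)<\infty\}.
\]
Deleting the frozen vertices yields a quiver with potential $(\ol Q,\ol W)$. We write $\ol\Ga$, $\ol A$, $\ol\cc$ and $\ol T$ for the objects attached to it as above, with no frozen vertices. Thus $\ol\cc$ is the cluster category $\cc(\ol Q,\ol W)$. The projection $p\colon\Ga\to\ol\Ga$ gives a triangle functor $p^*\colon\cc\to\ol\cc$.

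For a ring $R$, let $\fp(R)$ be the category of modules which have a possibly infinite resolution by finitely generated projectives. A module $L\in\fp(B)$ is \emph{$A$-pseudo-coherent} if the $A$-module $L\otimes_BeA$ has a bounded such resolution. Let $\gpr(B)$ consist of the $L\in\fp(B)$ with $\Ext^q_B(L,B)=0$ for all $q>0$, and let $\gpr(B,A)$ consist of the $A$-pseudo-coherent modules in $\gpr(B)$.

\begin{Thm}[{Keller--Wu \cite[Theorem~1.1]{KW}}]\label{Thm: main}
Suppose that $\ol A$ is finite-dimensional. Then $\add(e\Ga)$ is functorially finite in $\add\Ga$, and the following hold.
\begin{itemize}
\item[1)] We have a $k$-linear equivalence $\ch/[\cp]\iso\ol\cc$ induced by $p^*$.
\item[2)] We have $\ch=\cy$. This is a Frobenius extriangulated category whose projective-injective objects are those of $\cp$, and the functor in 1) is a triangle equivalence. The object $T$ is cluster-tilting in $\ch$ and $\End_\ch(T)\cong A$.
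\item[3)] Suppose moreover that $H^j\Ga=0$ for all $j\neq0$. Then $\ch$ is Frobenius exact. The algebra $B$ is $\fp$-Gorenstein of dimension at most $3$ with respect to $A$, which means that $\Ext^q_B(L,B)=0$ for all $q>3$ and all $A$-pseudo-coherent $L$. The functor
\[
\Phi=\Hom_\ch(I,-)\colon\ch\longrightarrow\gpr(B,A)
\]
is an equivalence of exact categories and takes $T$ to $Ae$. If $A$ is right coherent, then $\gpr(B,A)=\gpr(B)$.
\item[4)] In the situation of 3), we have a diagram
\[
\begin{tikzcd}[column sep=large]
\ck^b_{\ch\text{-}\mathrm{ac}}(\cm)\arrow[r,hook]\arrow[d,"\sim"']&\ck^b(\cm)\arrow[r]\arrow[d,"\sim"']&\cd^b(\ch)\arrow[d,"\sim"]\\
\pvd_e(\Ga)\arrow[r,hook]&\per\Ga\arrow[r,"\pi"]&\cc
\end{tikzcd}
\]
which commutes up to natural isomorphism. Both rows are Verdier localization sequences and the vertical functors are triangle equivalences.
\end{itemize}
\end{Thm}

Here $\ck^b_{\ch\text{-}\mathrm{ac}}(\cm)$ consists of the objects of $\ck^b(\cm)$ which become isomorphic to acyclic complexes in $\ck^b(\ch)$.

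The proof in~\cite{KW} derives a bifunctorial duality from the relative $3$-Calabi--Yau structure of $\Ga$. It identifies $\ol\Ga$ with a Drinfeld quotient of $\Ga$, applies silting reduction, lifts presentations from $\ol\cc$ using Amiot's theorem, and obtains the equality $\ch=\cy$ near the end. For 3) and 4), it extends the recognition theorem of Iyama--Kalck--Wemyss--Yang~\cite{IKWY} to non-Noetherian rings and uses two lemmas of Palu~\cite{Palu}. Axiomatic treatments have since been given by Wu~\cite{Wu25} and Fan--Wu~\cite{FanWu}. They assume a relative Serre duality and also pass through the quotient by the frozen projectives.

We reverse the order and prove $\ch=\cy$ first, without reference to $\ol\cc$. The argument has four steps.
\begin{itemize}
\item[a)] The formula for the differential of the loop $t_i$ shows directly that the dual of an unfrozen simple module is a simple module placed in degree $3$ (Lemma~\ref{Lem: simples}). This replaces Calabi--Yau duality.
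\item[b)] If a perfect module $U$ has its image in $\cy$, then truncating $U$ and then its dual turns $U$ into a two-term complex without changing its image (Lemma~\ref{Lem: two truncations}). This leads to $\ch=\cy$. In particular, closure under extensions needs no separate proof.
\item[c)] The functor $\ch/[\cp]\to\ol\cc$ is an equivalence because it induces the isomorphism $A/AeA\iso\ol A$ between the endomorphism algebras of two cluster-tilting objects (Theorem~\ref{Thm: stable}). Thus $\Ga$ and $\ol\Ga$ only need to be compared in degree $0$.
\item[d)] In the situation of 3), one application of the five lemma embeds both $\cc$ and $\cd^b(\ch)$ into $\cd(B)$, with the same image (Proposition~\ref{Prop: embeddings}). Parts 3) and 4) are read off from this and from $\ch=\cy$.
\end{itemize}

Most of the individual tools are known. Truncating on both sides underlies the fundamental domain theorems of Amiot~\cite{Amiot} and Iyama--Yang~\cite{IY20}. When there are no frozen vertices, Tomonaga~\cite{Tomonaga} has shown that a shifted duality on modules can replace the Calabi--Yau property. The particular double truncation in b) occurs in~\cite[Section~5.1]{KW}, where it serves to compute indices. Step a) is a one-sided form of Van den Bergh's computation in the appendix to~\cite{Keller11}. Step c) is the argument behind Keller--Reiten's criterion~\cite[Lemma~4.5]{KR}. Restriction to the boundary algebra, as in d), is used in~\cite{IKWY}, by Pressland~\cite{Pressland} and by Keller--Liu~\cite{KellerLiu}. Further borrowings are indicated where they occur. Our contribution is the arrangement, which makes the machinery listed above unnecessary. We use no result of~\cite{KW} as an input, and we do not discuss its theorems on cluster characters.

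Section~\ref{s: preliminaries} lists the general facts that we quote and proves three lemmas on $\Ga$. Step b) is carried out in Section~\ref{s: Higgs}, step c) in Section~\ref{s: stable} and step d) in Section~\ref{s: degree zero}.

\subsection*{Notation and conventions}
The ground field $k$ is arbitrary. Modules are right modules unless we specify the side, and subcategories are full and closed under isomorphisms. Paths compose from right to left, so that $a=e_{t(a)}ae_{s(a)}$ for an arrow $a$. In a triangulated category, $\cx*\cx'$ is the class of middle terms of triangles $X\to Z\to X'\to\Si X$ with $X\in\cx$ and $X'\in\cx'$. An object $T$ of an extriangulated category is \emph{cluster-tilting} if $\add T$ is functorially finite and each of the conditions $\Ext^1(T,X)=0$ and $\Ext^1(X,T)=0$ is equivalent to $X\in\add T$.

\section{Preliminaries}\label{s: preliminaries}

\subsection{Complete relative Ginzburg dg algebras}
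An \emph{ice quiver with potential} $(Q,F,W)$ consists of a finite quiver $Q$, a subquiver $F$, whose vertices and arrows are called frozen, and a possibly infinite linear combination $W$ of cycles of length at least two. We build a graded quiver $\widetilde Q$ by placing $Q$ in degree $0$ and adding an opposite arrow $a^*$ of degree $-1$ for each unfrozen arrow $a$ and a loop $t_i$ of degree $-2$ at each unfrozen vertex $i$. The component $\Ga^j$ is the space of all possibly infinite linear combinations of paths of degree $j$ in $\widetilde Q$, with the product topology. The differential is the continuous derivation such that $da=0$, $da^*=\partial_aW$ and
\begin{equation}\label{eq: dt}
dt_i=\sum_{t(a)=i}aa^*-\sum_{s(b)=i}b^*b .
\end{equation}
The sums run over arrows of $Q$. These arrows are unfrozen since $i$ is. The surjective dg algebra morphism $p\colon\Ga\to\ol\Ga$ sends the paths through frozen vertices to zero.

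Let $\fn\subset\Ga$ be the dg ideal of series without constant term and let $\fm$ be the image of $\fn^0$ in $A$. Then $A/\fm=\prod_{i}ke_i$ and $1-x$ is invertible for each $x\in\fm$. So $A$ is semiperfect with radical $\fm$. Its simple right modules are the $S_i=e_i\Ga/e_i\fn$, and its simple left modules are the $S'_i=\Ga e_i/\fn e_i$. Sorting paths by their leftmost or rightmost arrow gives decompositions of graded modules
\begin{equation}\label{eq: free}
e_i\fn=\bigoplus_{t(x)=i}x\Ga,\qquad \fn e_i=\bigoplus_{s(x)=i}\Ga x,
\end{equation}
where $x$ runs over the arrows of $\widetilde Q$. Up to shift, $x\Ga\cong e_{s(x)}\Ga$ and $\Ga x\cong\Ga e_{t(x)}$.

Put $\cg=\add\Ga$. We write $U^\vee=\RHom_\Ga(U,\Ga)$ for the duality between perfect right and perfect left dg modules, in either direction. Since $\Ga$ lives in degrees $\le0$, dg modules have the usual truncations $\tau_{\le m}$ and $\tau_{>m}$.

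\subsection{General facts}
Besides basic properties of Verdier quotients and derived categories, we use the following results.

\begin{itemize}
\item[(F1)] The idempotent completion of a triangulated category is triangulated, and triangle functors to idempotent complete triangulated categories extend to it \cite[Theorem~1.5]{BS}. If $\ce$ is an idempotent complete exact category, then $\cd^b(\ce)$ is idempotent complete \cite[Theorem~2.8]{BS} and the acyclic complexes form a thick subcategory of $\ck^b(\ce)$ \cite[Section~10]{Buhler}.

\item[(F2)] If $\cx=\add\cx$ and $\Hom(\cx,\Si\cx)=0$, then $\cx*\Si\cx$ is closed under direct summands \cite[Proposition~2.7]{IY18}.

\item[(F3)] The silting subcategory $\cg$ defines a bounded co-$t$-structure on $\per\Ga$ \cite[Proposition~2.8]{IY18}. Explicitly, for $U\in\per\Ga$ and integers $a,b$ with $a+b\ge0$, we have
\[
U\in\Si^{-a}\cg*\Si^{-a+1}\cg*\dots*\Si^b\cg
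\]
if and only if $H^jU=0$ for $j>a$ and $H^j(U^\vee)=0$ for $j>b$. This holds for all large $a$ and $b$. In particular, if $H^jU=0$ for $j>a$, then the $A$-module $H^aU$ is finitely generated. The same is true for left modules.

\item[(F4)] An extension-closed subcategory $\ce$ of a triangulated category is extriangulated. Its conflations come from the triangles with terms in $\ce$, and $\Ext^1(X,Y)=\Hom(X,\Si Y)$ \cite[Remark~2.18]{NP}. If inflations are monomorphisms and deflations are epimorphisms, then $\ce$ is an exact category \cite[Corollary~3.18]{NP}.

\item[(F5)] If such an $\ce$ is Frobenius with projective-injectives $\cp$, then $\ce/[\cp]$ is triangulated \cite[Theorem~4.2]{IYo}, cf.\ \cite[Theorem~2.1]{IY18}. The suspension $\langle1\rangle$ is defined by triangles
\[
X\to P\to X\langle1\rangle\xrightarrow{w_X}\Si X,\qquad P\in\cp,\quad X\langle1\rangle\in\ce,
\]
and by the rule $w_Y\circ f\langle1\rangle=\Si f\circ w_X$ for $f\colon X\to Y$. Up to isomorphism, the distinguished triangles are the sequences $X\to Y\to Z\xrightarrow{g}X\langle1\rangle$ such that $X\to Y\to Z\xrightarrow{w_Xg}\Si X$ is a triangle with terms in $\ce$.
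\end{itemize}

\subsection{Simple modules and their duals}

\begin{Lem}\label{Lem: simples}
\begin{itemize}
\item[a)] For each vertex $i$, we have $S_i\in\cg*\Si\cg*\Si^2\cg*\Si^3\cg$, and similarly for $S'_i$.
\item[b)] If $i$ is unfrozen, then $S_i^\vee\cong\Si^{-3}S'_i$, and $S_i\otimes^{\mathbf L}_\Ga\ol\Ga$ is the simple $\ol\Ga$-module at $i$.
\end{itemize}
\end{Lem}

\begin{proof}
a) As in \cite[Section~2.14]{KY}, let $R$ be the cone of the inclusion $e_i\fn\to e_i\Ga$. It is quasi-isomorphic to $S_i$. By \eqref{eq: free}, its underlying graded module is $u\Ga\oplus\bigoplus_{t(x)=i}u_x\Ga$. Here $u=ue_i$ has degree $0$ and $u_x=u_xe_{s(x)}$ has degree $|x|-1$. We have $du=0$, and
\[
du_x=ux-\sum_yu_yc_y\qquad\text{if}\qquad dx=\sum_yy\,c_y .
\]
Since $\Ga$ lives in degrees $\le0$, the differential of a generator only involves generators of higher degree. Filtering $R$ by the degree of the generators shows that it is semi-free and proves a). The left version is symmetric.

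b) Let $R'\subset R$ be the dg submodule on all generators except $u_{t_i}$, which is the only one of degree $-3$. Then $R$ is the cone of the morphism $\Si^2e_i\Ga\to R'$ given by the cycle
\[
z=du_{t_i}=ut_i-\sum_{t(a)=i}u_aa^*+\sum_{s(b)=i}u_{b^*}b ,
\]
where we have used \eqref{eq: dt}. Hence $\Si R^\vee$ is the cone of the dual morphism
\[
\mathcal{H}om_\Ga(R',\Ga)\to\Si^{-2}\Ga e_i,\qquad
f\mapsto f(z)=f(u)t_i-\sum_{t(a)=i}f(u_a)a^*+\sum_{s(b)=i}f(u_{b^*})b .
\]
A map $f$ amounts to an arbitrary choice of values $f(u)\in\Ga e_i$, $f(u_a)\in\Ga e_{t(a^*)}$ and $f(u_{b^*})\in\Ga e_{t(b)}$. The arrows $t_i$, $a^*$ and $b$ in this formula are exactly the arrows of $\widetilde Q$ with source $i$, each occurring once. By \eqref{eq: free}, the dual morphism is therefore injective with image $\Si^{-2}\fn e_i$. So its cone is quasi-isomorphic to $\Si^{-2}S'_i$, as required.

Finally, tensoring $R$ with $\ol\Ga$ removes the generators $u_x$ with $s(x)$ frozen and applies $p$ to the coefficients. The result is the analogous resolution over $\ol\Ga$.
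\end{proof}

Write $\cn=\pvd_e(\Ga)$, and $\cn'$ for its analogue for left modules. By part a), these consist of perfect modules. By part b), the functor $p^*\colon\cc\to\ol\cc$ is well defined. Truncations and composition series show that $\cn$ consists of the dg modules whose total cohomology is finite-dimensional and annihilated by $e$. In particular, it is stable under truncation. The same d\'evissage, with part b) and biduality, shows that $(-)^\vee$ exchanges $\cn$ and $\cn'$, and that for $N$ in $\cn$ or $\cn'$,
\begin{equation}\label{eq: duality}
H^*N\text{ lies in degrees }[a,b]\quad\Longrightarrow\quad H^*(N^\vee)\text{ lies in degrees }[3-b,3-a].
\end{equation}

\subsection{Finiteness}
From now on, we assume that $\ol A$ is finite-dimensional. The next proof is a condensed form of the linear compactness arguments in~\cite{KW}.

\begin{Lem}\label{Lem: finiteness}
The right $B$-module $Ae$ and the left $B$-module $eA$ are finitely generated, and $p$ induces an isomorphism $A/AeA\iso\ol A$. In particular, $\add(e\Ga)$ is functorially finite in $\add\Ga$.
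\end{Lem}

\begin{proof}
Recall that a product of copies of $k$ is linearly compact, and that the image of a linearly compact space under a continuous linear map to a Hausdorff linearly topologized space is linearly compact and closed. Thus $d\Ga^{-1}$ is closed in $\Ga^0$, and $A$ is a linearly compact algebra in which the $\fm^n$ form a basis of neighbourhoods of $0$. For the same reason, $VA$ and $VB$ are closed for each finite-dimensional subspace $V\subset A$.

Let $K$ be the kernel of the surjection $A\to\ol A$. Since $\Ga^{-1}\to\ol\Ga{}^{-1}$ is surjective, each element of $K$ is represented by a series of paths through frozen vertices. Hence
\begin{equation}\label{eq: dense}
AeA\subseteq K\subseteq AeA+\fm^n\qquad\text{for all }n.
\end{equation}
Choose a finite-dimensional subspace $V_0$ with $A=V_0+K$. We have $Ae=\sum_fke_f+\sum_aAa$, where $f$ runs over the frozen vertices and $a$ over the arrows of $Q$ with frozen source. Put $V=\sum_fke_f+\sum_aV_0a$. Then, for each $n$,
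\[
Ae=V+K\fm e\subseteq V+Ae\cdot e\fm e+\fm^n .
\]
Substituting this inclusion into itself $n$ times gives $Ae\subseteq VB+\fm^n$. Since $VB$ is closed, we get $Ae=VB$. It follows that $AeA=VA$ is closed, and \eqref{eq: dense} yields $K=AeA$. The assertion on $eA$ is symmetric. Finite sets of generators of $Ae=\Hom(e\Ga,\Ga)$ and $eA=\Hom(\Ga,e\Ga)$ provide the right and left approximations.
\end{proof}

\begin{Lem}\label{Lem: truncation}
Let $U\in\per\Ga$ be such that $H^j(U)e=0$ for all $j>m$. Then $\tau_{>m}U$ lies in $\cn$, the module $\tau_{\le m}U$ is perfect, and $H^m(U)e$ is finitely generated over $B$. The analogous statement holds for left modules.
\end{Lem}

\begin{proof}
Suppose that the highest nonzero cohomology of $U$ is in a degree $a>m$. By (F3), $H^aU$ is finitely generated over $A/AeA=\ol A$. So it is finite-dimensional and lies in $\cn$. Therefore $\tau_{\le a-1}U$ is perfect, and the first two claims follow by descending induction. By (F3) again, $H^mU=H^m(\tau_{\le m}U)$ is finitely generated over $A$. So $H^m(U)e$ is a quotient of a finite sum of copies of $Ae$, and Lemma~\ref{Lem: finiteness} applies.
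\end{proof}

\section{Relative cluster categories and Higgs categories}\label{s: Higgs}

Let $\cc_0\subseteq\cc$ be the essential image of $\pi$. It is a triangulated subcategory, and each $X\in\cc$ is a summand of some $X\oplus X'\in\cc_0$. The cone of the idempotent endomorphism of $X\oplus X'$ with image $X'$ is $X\oplus\Si X$. Hence
\begin{equation}\label{eq: X plus shift}
X\oplus\Si X\in\cc_0\qquad\text{for all }X\in\cc .
\end{equation}

\subsection{Morphisms in the relative cluster category}
Part b) of the next lemma is proved by the usual refinement of fractions, cf.\ \cite{Amiot,Plamondon,KW}.

\begin{Lem}\label{Lem: Hom}
The functor $\pi$ induces isomorphisms
\begin{itemize}
\item[a)] $H^j(U)e\iso\Hom_\cc(I,\Si^j\pi U)$ and $eH^j(U^\vee)\iso\Hom_\cc(\pi U,\Si^jI)$ for all $U\in\per\Ga$ and all $j\in\mathbb Z$;
\item[b)] $H^j\Ga\iso\Hom_\cc(T,\Si^jT)$ for all $j\le1$.
\end{itemize}
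\end{Lem}

\begin{proof}
a) For $N\in\cn$, we have $\Hom(e\Ga,N)=H^0(N)e=0$ and $\Hom(N,e\Ga)=eH^0(N^\vee)=0$. So passing to the quotient by $\cn$ changes neither the morphisms from $e\Ga$ nor those to $e\Ga$.

b) The space $\Hom_\cc(T,\Si^jT)$ is the colimit of the spaces $\Hom(U,\Si^j\Ga)=H^j(U^\vee)$ over the morphisms $s\colon U\to\Ga$ whose cone $N$ lies in $\cn$. The morphism $\Ga\to N$ factors through $\tau_{\le0}N\in\cn$, and the fibre $U'\to\Ga$ of $\Ga\to\tau_{\le0}N$ factors through $s$. So it suffices to consider those $s$ for which $H^*N$ lies in degrees $\le0$. Then $H^*(N^\vee)$ lies in degrees $\ge3$ by \eqref{eq: duality}. The triangle $N^\vee\to\Ga\to U^\vee\to\Si N^\vee$ now shows that $H^j\Ga\to H^j(U^\vee)$ is bijective for $j\le1$.
\end{proof}

In particular, we have
\[
\End_\cc(T)=A,\qquad \End_\cc(I)=B,\qquad \Hom_\cc(T,\Si T)=0,\qquad \cm\subseteq\cy .
\]
Since $\per\Ga$ and $\cc$ are idempotent complete, $\pi$ and $\Hom_\cc(T,-)$ give equivalences $\cg\simeq\cm\simeq\proj A$.

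\subsection{Two truncations}

\begin{Lem}\label{Lem: two truncations}
We have $\cy\cap\cc_0\subseteq\cm*\Si\cm$.
\end{Lem}

\begin{proof}
Let $U\in\per\Ga$ be such that $\pi U\in\cy$. By Lemma~\ref{Lem: Hom}~a), this means that $H^j(U)e=0$ and $eH^j(U^\vee)=0$ for all $j>0$. By Lemma~\ref{Lem: truncation}, we can replace $U$ with $\tau_{\le0}U$ without changing $\pi U$. So we may assume that $H^jU=0$ for $j>0$.

The same lemma for left modules shows that $L=\tau_{>1}(U^\vee)$ lies in $\cn'$ and that $\tau_{\le1}(U^\vee)$ is perfect. Dualizing the truncation triangle of $U^\vee$ gives a triangle
\[
L^\vee\to U\to V\to\Si L^\vee,\qquad V=(\tau_{\le1}(U^\vee))^\vee .
\]
Since $L^\vee\in\cn$, we have $\pi V\cong\pi U$. By \eqref{eq: duality}, the cohomology of $\Si L^\vee$ lies in degrees $\le0$, and hence so does that of $V$. The cohomology of $V^\vee$ lies in degrees $\le1$ by construction. Thus $V\in\cg*\Si\cg$ by (F3).
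\end{proof}

\subsection{Higgs categories}
The triangles in the next lemma are the approximation triangles familiar from \cite{IYo,IY18}.

\begin{Lem}\label{Lem: syzygies}
For each $X\in\cy$, there are triangles
\[
\Omega X\to P\to X\to\Si\Omega X\qquad\text{and}\qquad X\to P'\to X\langle1\rangle\to\Si X
\]
with $P,P'\in\cp$ and $\Omega X,X\langle1\rangle\in\cy$.
\end{Lem}

\begin{proof}
By \eqref{eq: X plus shift}, we have $X\oplus\Si X\cong\pi U$ for a perfect $U$. By Lemma~\ref{Lem: Hom}~a), $H^j(U)e=0$ for $j>0$, and $\Hom_\cc(I,X)$ is a direct summand of $H^0(U)e$. So $\Hom_\cc(I,X)$ is finitely generated over $B$, by Lemma~\ref{Lem: truncation}. A choice of generators gives a morphism $P=I^n\to X$ on which $\Hom_\cc(I,-)$ is surjective. Let $\Omega X$ be its fibre. The surjectivity gives $\Hom_\cc(I,\Si\Omega X)=0$. The other conditions for $\Omega X\in\cy$ follow from the long exact sequences, since $X$ and $P$ lie in $\cy$.

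For the second triangle, write $\Si^{-1}X\oplus X\cong\pi U$ and apply Lemma~\ref{Lem: truncation} to $U^\vee$. It shows that $\Hom_\cc(X,I)$ is a finitely generated left $B$-module, and we conclude dually.
\end{proof}

\begin{Thm}\label{Thm: Higgs}
We have $\ch=\cy$. This category is idempotent complete and Frobenius extriangulated, its projective-injective objects are those of $\cp$, and $T$ is cluster-tilting in it.
\end{Thm}

\begin{proof}
By its definition, $\cy$ is closed under extensions and direct summands in $\cc$. So it is idempotent complete and, by (F4), extriangulated. The objects of $\cp$ are projective and injective in $\cy$, and by Lemma~\ref{Lem: syzygies} there are enough of them. If $X$ is projective or injective, one of the two triangles of that lemma splits, so that $X\in\cp$. Thus $\cy$ is Frobenius.

Let $X\in\cy$. Rotating the first triangle of Lemma~\ref{Lem: syzygies} and adding the trivial triangle on $X$, we obtain a triangle
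\[
\Si^{-1}X\oplus X\to\Omega X\oplus X\to P\to X\oplus\Si X .
\]
By \eqref{eq: X plus shift}, its second term lies in $\cc_0$. It also lies in $\cy$, hence in $\cm*\Si\cm$ by Lemma~\ref{Lem: two truncations}. By (F2), we get $X\in\cm*\Si\cm$. This applies to $X\langle1\rangle$ as well, so the second triangle of Lemma~\ref{Lem: syzygies} gives
\[
X\in\Si^{-1}\cm*\cm*\cm=\Si^{-1}\cm*\cm ,
\]
where the equality holds because $\Hom_\cc(T,\Si T)=0$. We therefore have triangles
\begin{equation}\label{eq: presentations}
T_1\to T_0\to X\to\Si T_1\qquad\text{and}\qquad X\to T^0\to T^1\to\Si X
\end{equation}
with $T_0,T_1,T^0,T^1\in\cm$. The $A$-module $\Hom_\cc(T,\Si X)$ is a quotient of $\Hom_\cc(T,T^1)$, so it is finitely generated. It is annihilated by $e$ since $X\in\cy$. As $A/AeA$ is finite-dimensional, so is $\Hom_\cc(T,\Si X)$. This proves that $\cy=\ch$.

Since $\Hom_\cc(T,\Si T)=0$, the morphisms $T_0\to X$ and $X\to T^0$ are a right and a left $\cm$-approximation. If $\Hom_\cc(X,\Si T)=0$, the first triangle in \eqref{eq: presentations} splits. If $\Hom_\cc(T,\Si X)=0$, the second one does. In both cases $X\in\cm$. Hence $T$ is cluster-tilting.
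\end{proof}

\section{Relationship with the cluster category of the unfrozen part}\label{s: stable}

Everything proved so far applies in particular to $(\ol Q,\varnothing,\ol W)$, for which $\cy$ is the whole category $\ol\cc$. We thus know that
\begin{equation}\label{eq: absolute}
\End_{\ol\cc}(\ol T)=\ol A,\qquad \Hom_{\ol\cc}(\ol T,\Si\ol T)=0,\qquad \ol\cc=\add\ol T*\Si\add\ol T .
\end{equation}
This is the only part of Amiot's theorem that we need. Put $\ul\ch=\ch/[\cp]$.

\begin{Thm}\label{Thm: stable}
The functor $p^*$ induces a $k$-linear triangle equivalence $G\colon\ul\ch\iso\ol\cc$.
\end{Thm}

\begin{proof}
We have $p^*T=\ol T$ and $p^*I=0$. So $p^*$ induces a functor $G$, and it inverts the morphisms $w_X$ of (F5). By the description in (F5), the $p^*w_X$ form a natural isomorphism $G\circ\langle1\rangle\cong\Si\circ G$ which makes $G$ a triangle functor.

Let $X\in\ch$. The morphisms $T\to X$ which factor through $\cp$ form the submodule $\Hom_\cc(T,X)eA$. By Lemma~\ref{Lem: finiteness}, the map induced by $G$ on morphisms from $T$ to $X$ therefore takes the form
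\[
\Hom_{\ul\ch}(T,X)=\Hom_\cc(T,X)\otimes_A\ol A\longrightarrow\Hom_{\ol\cc}(\ol T,p^*X).
\]
For $X=T$, it is the identity of $\ol A$. So it is bijective for $X\in\cm$. Now let $X$ be arbitrary and choose a triangle $T_1\to T_0\to X\to\Si T_1$ as in \eqref{eq: presentations}. Since $T$ and $\ol T$ have no self-extensions, each side is the cokernel of the map between its values at $T_1$ and $T_0$. Hence the map is bijective for all $X$.

The objects $Y$ such that $G$ is bijective on $\Hom_{\ul\ch}(Y,X)$ for all $X$ form a thick subcategory of $\ul\ch$. It contains $T$, so by \eqref{eq: presentations} it is all of $\ul\ch$. Thus $G$ is fully faithful, and its essential image is closed under cones. The image contains $\add\ol T\simeq\proj\ol A$, because each finitely generated projective $\ol A$-module is a sum of modules $e_i\ol A$, and these correspond to the objects $p^*\pi(e_i\Ga)$. By \eqref{eq: absolute}, the image is all of $\ol\cc$.
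\end{proof}

\section{The case where $\Ga$ is concentrated in degree zero}\label{s: degree zero}

In this section, we assume that $H^j\Ga=0$ for $j\ne0$. We use the quasi-isomorphism $\Ga\to A$ to identify $\per\Ga$ with $\per A\simeq\ck^b(\proj A)$. By Lemma~\ref{Lem: Hom}~b), we have $\Hom_\cc(T,\Si^jT)=0$ for $j<0$. Since each $X\in\ch$ lies in $\cm*\Si\cm$ and each $Y\in\ch$ lies in $\Si^{-1}\cm*\cm$, it follows that
\begin{equation}\label{eq: negative}
\Hom_\cc(X,\Si^jY)=0\qquad\text{for all }X,Y\in\ch\text{ and }j<0 .
\end{equation}
By the long exact sequences, inflations in $\ch$ are then monomorphisms and deflations are epimorphisms. So $\ch$ is a Frobenius exact category, by (F4) and Theorem~\ref{Thm: Higgs}.

\subsection{Restriction to the boundary algebra}
The functor $\Phi=\Hom_\ch(I,-)\colon\ch\to\Mod B$ is exact because $I$ is projective. Applying it termwise gives a triangle functor
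\[
\Psi'\colon\cd^b(\ch)\to\cd(B).
\]
On the other hand, the functor $\per A\to\cd(B)$, $U\mapsto Ue$, annihilates $\cn$. By (F1), it induces a triangle functor
\[
\Psi\colon\cc\to\cd(B),\qquad \Psi\pi U=Ue .
\]
We have $\Psi I=B$. The map $\Hom_\cc(I,\Si^jX)\to H^j(\Psi X)$ induced by $\Psi$ is bijective for $X\in\cc_0$ by Lemma~\ref{Lem: Hom}~a), and hence for all $X\in\cc$ by passing to summands. By \eqref{eq: negative} and the inclusion $\ch\subseteq\cy$, the restriction of $\Psi$ to $\ch$ is therefore isomorphic to $\Phi$.

\begin{Prop}\label{Prop: embeddings}
The functors $\Psi$ and $\Psi'$ are fully faithful and have the same essential image.
\end{Prop}

\begin{proof}
Let $(\ct,\Theta)$ be either $(\cc,\Psi)$ or $(\cd^b(\ch),\Psi')$. In both cases, $\ch$ is a full subcategory which generates $\ct$ as a thick subcategory, conflations give triangles in $\ct$, and $\Theta$ restricts to $\Phi$ on $\ch$. For $X,Y\in\ch$, consider the map
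\[
\theta^j_X\colon\Hom_\ct(X,\Si^jY)\to\Hom_{\cd(B)}(\Phi X,\Si^j\Phi Y).
\]
Both sides vanish if $j<0$. They also vanish if $j>0$ and $X\in\cp$. The map is bijective for $j=0$ and $X=I$. Hence $\theta^j_X$ is bijective whenever $j<0$ or $X\in\cp$.

Fix $Y$ and $j\ge0$, and suppose that $\theta_X^{j-1}$ is bijective for all $X\in\ch$. Writing $(-,-)$ for $\Hom_\ct$, the conflation $\Omega X\to P\to X$ gives an exact sequence
\[
(P,\Si^{j-1}Y)\to(\Omega X,\Si^{j-1}Y)\to(X,\Si^jY)\to(P,\Si^jY)\to(\Omega X,\Si^jY).
\]
The functor $\Theta$ maps it to the corresponding sequence for $\cd(B)$, bijectively on the first, second and fourth terms. So $\theta^j_X$ is injective for all $X\in\ch$. In particular, $\theta^j_{\Omega X}$ is injective, and the five lemma shows that $\theta^j_X$ is bijective.

By induction, all the $\theta^j_X$ are bijective, so $\Theta$ is fully faithful by d\'evissage. In both cases $\ct$ is idempotent complete, by (F1) for $\cd^b(\ch)$. So the essential image of $\Theta$ is the thick subcategory generated by $\Phi(\ch)$.
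\end{proof}

\subsection{Gorenstein projective modules}
The following lemma, and the sequence \eqref{eq: four terms} below, are obtained as in~\cite{KW}.

\begin{Lem}\label{Lem: pd}
Each $M\in\fp(A)$ has a resolution of length at most $3$ by finitely generated projective modules.
\end{Lem}

\begin{proof}
Since $A$ is semiperfect, $M$ has a minimal resolution $M_\bullet$ by finitely generated projectives. By Lemma~\ref{Lem: simples}~a), the left module $A/\fm=\bigoplus_iS'_i$ has projective dimension at most $3$. So $M_4/M_4\fm=\Tor^A_4(M,A/\fm)=0$, and $M_4=0$ by Nakayama's lemma.
\end{proof}

\begin{Thm}\label{Thm: gpr}
Part 3) of Theorem~\ref{Thm: main} holds.
\end{Thm}

\begin{proof}
We have seen that $\ch$ is Frobenius exact, and we have $\Phi T=\Psi T=Ae$. By Proposition~\ref{Prop: embeddings}, the functor $\Phi$ is fully faithful and induces bijections $\Ext^1_\ch(X,Y)\to\Ext^1_B(\Phi X,\Phi Y)$. So it is an equivalence of exact categories onto an extension-closed subcategory of $\Mod B$. We now determine this subcategory.

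Let $X\in\ch$. We have $\Ext^q_B(\Phi X,B)=\Hom_\cc(X,\Si^qI)=0$ for $q>0$. Iterating Lemma~\ref{Lem: syzygies} gives conflations $\Omega^{n+1}X\to P_n\to\Omega^nX$ with $P_n\in\cp$, so that $\Phi X\in\fp(B)$. Put $E=\Hom_\ch(T,-)$. This functor is left exact, and $\Phi P\otimes_BeA\cong EP$ naturally in $P\in\cp$. By the right exactness of the tensor product, we obtain an exact sequence
\begin{equation}\label{eq: four terms}
0\to E(\Omega^2X)\to EP_1\to EP_0\to\Phi X\otimes_BeA\to0 .
\end{equation}
The first triangle in \eqref{eq: presentations}, taken for $\Omega^2X$, gives a projective resolution $0\to ET_1\to ET_0\to E(\Omega^2X)\to0$. Hence $\Phi X$ lies in $\gpr(B,A)$.

Conversely, let $L$ be $A$-pseudo-coherent. Then $M=L\otimes_BeA$ is perfect, and the object $X=\pi M$ of $\cc$ satisfies $\Psi X=Me\cong L$. By Proposition~\ref{Prop: embeddings} and Lemma~\ref{Lem: Hom}~a), we have
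\[
\Hom_\cc(I,\Si^qX)=0\quad\text{and}\quad\Ext^q_B(L,B)\cong\Hom_\cc(X,\Si^qI)\cong\Ext^q_A(M,eA)\qquad\text{for }q>0 .
\]
The last group vanishes for $q>3$ by Lemma~\ref{Lem: pd}, which is the Gorenstein property. If $L\in\gpr(B,A)$, the same formulas show that $X$ lies in $\cy=\ch$. Thus $L\cong\Phi X$.

Finally, suppose that $A$ is right coherent and let $L\in\fp(B)$. Then $L\otimes_BeA$ is finitely presented and hence lies in $\fp(A)$. By Lemma~\ref{Lem: pd}, the module $L$ is $A$-pseudo-coherent. So $\gpr(B,A)=\gpr(B)$.
\end{proof}

\subsection{The derived category of the Higgs category}

\begin{Thm}\label{Thm: derived}
Part 4) of Theorem~\ref{Thm: main} holds.
\end{Thm}

\begin{proof}
For the right vertical functor, we take the triangle equivalence $\Psi^{-1}\Psi'\colon\cd^b(\ch)\to\cc$ given by Proposition~\ref{Prop: embeddings}. For the middle one, we take the equivalence $\ck^b(\cm)\iso\ck^b(\proj A)\simeq\per\Ga$ induced by $E=\Hom_\ch(T,-)$. For $M\in\ck^b(\cm)$, we have natural isomorphisms
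\[
\Psi\pi EM\cong(EM)e\cong\Psi'M .
\]
So the right hand square commutes. The middle equivalence therefore identifies the kernels of the two horizontal functors in that square. These kernels are $\ck^b_{\ch\text{-}\mathrm{ac}}(\cm)$, by (F1), and $\pvd_e(\Ga)$. This gives the left hand square.

The equivalence $\Psi^{-1}\Psi'$ restricts to the identity on $\ch$, up to isomorphism. So every object of $\cc$ is built from $\ch$ by shifts and cones, as is the case in $\cd^b(\ch)$. Since $\ch\subseteq\cm*\Si\cm\subseteq\cc_0$, we get $\cc=\cc_0$. Thus $\pi$ induces an equivalence $\per\Ga/\pvd_e(\Ga)\iso\cc$. The bottom row is therefore a Verdier localization sequence, and so is the top row, which is equivalent to it.
\end{proof}

\subsection{Summary of results}
The functorial finiteness in Theorem~\ref{Thm: main} is contained in Lemma~\ref{Lem: finiteness}. Parts 1) and 2) are given by Lemma~\ref{Lem: Hom}~b) and Theorems~\ref{Thm: Higgs} and~\ref{Thm: stable}. Parts 3) and 4) are Theorems~\ref{Thm: gpr} and~\ref{Thm: derived}. This completes the proof of Theorem~\ref{Thm: main}.

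\end{document}
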